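\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{{\left\| #1 \right\|}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ps}{\mathcal{P}^\sharp}
\newcommand{\strip}{\mathbb{S}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Nested positive cones and the modular group of a double cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study increasing families of positive cones of von Neumann algebras
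which are displaced with finite speed by a unitary group with positive
generator. For almost every member of such a family we prove an exact
commutation relation between the generator and the modular group.
This gives a counterpart of Borchers' theorem for bounded regions.
In every quantum field theory, massive or interacting, the vacuum modular
group of a double cone of almost any radius transforms the energy-momentum
operators with the three factors $e^{2\pi t}$, $1$ and $e^{-2\pi t}$,
as it does in a conformal theory.
\end{abstract}

\section{Introduction}
Modular groups can seldom be computed, and the main general result
about their action is a theorem of Borchers \cite{borchers92}.
Let $\M$ be a von Neumann algebra with a cyclic separating vector $\xi_0$,
modular operator $\Delta$ and modular conjugation $J$, and let
$U(s)=e^{isH}$, with $H\ge 0$, fix $\xi_0$.
If $U(s)\M U(s)^*\subset\M$ for $s\ge 0$, then
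\[
 \Delta^{it}H\Delta^{-it}=e^{-2\pi t}H, \qquad JHJ=H.
\]
This underlies the theory of half-sided modular inclusions
\cite{wiesbrock,az} and the modular theory of wedges in quantum field theory.
Tanimoto \cite{tanimoto} showed that, for properly infinite $\M$, the
hypothesis only concerns the cone $\Ps=\overline{\M_+\xi_0}$:
it amounts to $U(s)\Ps\subset\Ps$ for $s \ge 0$.

No translation maps a bounded region into itself, so the theorem does not
apply to local algebras. The modular group of a double cone is known in
conformal theories \cite{hl,bgl}. In massive theories it is not known in
closed form even for the free field (see \cite{bcm}), and the general results
we know of are asymptotic statements \cite{fredenhagen} and inequalities
\cite{bdl,longo25}.

Here we replace the single invariant cone by a family of cones $\Ps_r$ with
\begin{equation}\label{speed}
 U(s)\Ps_r\subset\Ps_{r'} \qquad \mbox{whenever } r+|s|\le r'.
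\end{equation}
The algebras of concentric double cones of radius $r$ have this property with
respect to time translations. Our main result is that for almost every $r$
the modular objects of the $r$-th algebra satisfy
\begin{equation}\label{relation}
 \Delta^{it}H\Delta^{-it}=e^{2\pi t}A_+ + Z+e^{-2\pi t}A_-,
 \qquad JHJ=A_+-Z+A_-
\end{equation}
as quadratic forms on a dense invariant domain, where $A_\pm\ge 0$.
Borchers' relations are the case $A_+=Z=0$. In a conformal theory
(\ref{relation}) follows from the commutation relations of
$\mathfrak{sl}_2(\mathbb{R})$. We need neither conformal symmetry nor a
stress-energy tensor, a phase space condition or duality, and the region may
have any shape.

The second section treats one inclusion of cones. We measure its size by a
quadratic form, and bound this form from below by the energy when there is
room to translate the smaller cone inside the larger one.

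The third section differentiates this form along the family. For almost
every $r$ we obtain a dense space of vectors whose modular orbits have
locally integrable energy. A state created by a local unitary, if it has
finite relative entropy, belongs to this space for almost every $r$.

The fourth section contains the proof of (\ref{relation})
(Theorem \ref{main}) and its application to nets on Minkowski space
(Corollary \ref{nets}).

The last section returns to inclusions. If one higher moment of the energy
grows no faster than (\ref{relation}) suggests, we construct a unitary
semigroup which preserves $\Ps_r$, and the theorem of \cite{tanimoto} turns
it into a half-sided modular inclusion. We have not verified this moment
condition in any massive theory, and it is used nowhere else.
We also do not know whether the forms $A_\pm$ are always closable, and we
make no claim about the exceptional values of $r$.

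Several of our tools are borrowed. The analytic function attached to an
inclusion is due to Borchers (see \cite{borchers00,az}), and the use of
reflection and Liouville's theorem follows Florig's proof \cite{florig} of
Borchers' theorem. The idea of letting the translation parameter depend
analytically on the modular parameter comes from Buchholz, D'Antoni and Longo
\cite{bdl}. The estimate in Lemma \ref{gamma}(2) is a form of the bound on
chaos \cite{mss}. In the physics literature, modes with the factors
$e^{\pm2\pi t}$ appear in perturbative and holographic studies of shape
deformations of modular Hamiltonians \cite{flpw,lp,bl}.
Criteria for a one-parameter group to act by endomorphisms, related to our
last section, were given by Borchers \cite{borchers97} and Davidson
\cite{davidson}.

\section{Inclusions of positive cones with a margin}
Throughout, $\Hil$ is a separable Hilbert space whose inner product is linear
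in the first variable, and $\xi_0$ is cyclic and separating for every
von Neumann algebra which occurs. The objects $\Delta$, $J$,
$S=J\Delta^\frac12$ and $\Ps$ belong to $\M$. They carry a subscript when they
belong to another algebra. We use two standard facts \cite{sz}.
The cone $J\Ps$ is the dual cone of $\Ps$, and $S$ is the map
$\eta+i\zeta\mapsto\eta-i\zeta$, where $\eta,\zeta$ run through the closure of
$\Ps-\Ps$.

For $\xi\in\Hil$ and a positive self-adjoint operator $H$ we write
\[
 \xi(t)=\Delta^{-it}\xi, \qquad H[\xi]=\|H^\frac12\xi\|^2\in[0,\infty].
\]
Since $J$ commutes with $\Delta^{it}$, the notation $J\xi(t)$ is unambiguous.
Let $\strip$ be the strip $-\frac12\le\im z\le 0$. We call a function
\emph{holomorphic on $\strip$} if it is bounded and continuous on $\strip$ and
holomorphic in the interior. Such a function satisfies the Poisson formula
\begin{equation}\label{poisson}
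 \phi\left(-\tfrac i4\right)
 =\int_{\mathbb{R}}\frac{\phi(t)+\phi(t-\frac i2)}{\cosh 2\pi t}\,dt .
\end{equation}

The first lemma is well known. We include the short proof.

\begin{lemma}\label{analytic}
Let $V$ be a unitary with $V\Ps_\N\subset\Ps$. There are contractions $V(z)$,
$z\in\strip$, whose matrix elements are holomorphic on $\strip$, such that
\[
 \ip{V(z)\alpha}{\beta}=\ip{V\Delta_\N^{-iz}\alpha}{\Delta^{-i\bar z}\beta}
\]
whenever the right-hand side is defined. The boundary values are
\[
 V(t)=\Delta^{it}V\Delta_\N^{-it}, \qquad
 V\left(t-\tfrac i2\right)=\Delta^{it}JVJ_\N\Delta_\N^{-it}.
\]
\end{lemma}
\begin{proof}
Let $\alpha$ and $\beta$ have compact spectral support for $\log\Delta_\N$ and
$\log\Delta$, respectively. Then the right-hand side is an entire function,
bounded on $\strip$. The inclusion of cones gives $VS_\N\subset SV$, so
\[
 \Delta^\frac12V\Delta_\N^{-\frac12}=JSVS_\N J_\N\subset JVJ_\N .
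\]
This yields the boundary values. By the three lines theorem the function is
bounded by $\norm{\alpha}\norm{\beta}$ on $\strip$. The rest follows because
such vectors form cores for all powers of the modular operators.
\end{proof}

Now assume that $\Ps_\N\subset\Ps$, and put $\Gamma=J_\N J$. If $\N\subset\M$,
this unitary implements Longo's canonical endomorphism \cite{longo84}.
Passing to dual cones gives $J\Ps\subset J_\N\Ps_\N$, that is,
\[
 \Gamma\Ps\subset\Ps_\N\subset\Ps .
\]
We apply Lemma \ref{analytic} twice. With $V=\Gamma$ and both algebras equal
to $\M$ it gives a function $\Gamma(z)$. With $V=1$ and the algebras $\N,\M$
it gives a function which we denote by $T(z)$. Put
\[
 \gamma=\Gamma\left(-\tfrac i4\right), \qquad d(\xi)=\ip{(1-\gamma)\xi}{\xi}.
\]

\begin{lemma}\label{gamma}
The following hold.
\begin{enumerate}
\item $\displaystyle d(\xi)=\int_{\mathbb{R}}
      \frac{\norm{(\Gamma-1)\xi(t)}^2}{\cosh 2\pi t}\,dt$.
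\item $d(\xi(t))\le e^{2\pi|t|}d(\xi)$ and $d(J\xi)=d(\xi)$.
\item If $\zeta\in\Dom\Delta^{-\frac12}$, then
      $d(\Delta^{-\frac14}\zeta)=\langle\Delta^{-\frac12}\zeta,\zeta\rangle
      -\langle\Delta_\N^{-\frac12}\zeta,\zeta\rangle$.
\item $\gamma=T(-\frac i4)T(-\frac i4)^*$. In particular $0\le\gamma\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $J\Gamma J=\Gamma^*$ and $2-\Gamma-\Gamma^*=(\Gamma-1)^*(\Gamma-1)$.
So (1) is (\ref{poisson}) for $\phi(z)=\ip{(1-\Gamma(z))\xi}{\xi}$.
Statement (2) follows from (1), since
$\cosh2\pi u\le e^{2\pi|t|}\cosh2\pi(u-t)$ and
$\norm{(\Gamma-1)J\eta}=\norm{(\Gamma-1)\eta}$.

From $S_\N\subset S$ we get
$J\Delta^{-\frac12}=S^*\subset S_\N^*=J_\N\Delta_\N^{-\frac12}$. Hence
$\zeta\in\Dom\Delta_\N^{-\frac12}$ and
$\Gamma\Delta^{-\frac12}\zeta=\Delta_\N^{-\frac12}\zeta$.
For $\xi=\Delta^{-\frac14}\zeta$, Lemma \ref{analytic} gives
\[
 \ip{\gamma\xi}{\xi}=\langle\Gamma\Delta^{-\frac12}\zeta,\zeta\rangle
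 =\langle\Delta_\N^{-\frac12}\zeta,\zeta\rangle,
 \qquad T\left(-\tfrac i4\right)^*\xi=\Delta_\N^{-\frac14}\zeta .
\]
This proves (3), and also (4) because these vectors $\xi$ are dense.
\end{proof}

Positivity of the energy enters through the next estimate.

\begin{proposition}\label{lower}
Let $U(s)=e^{isH}$ with $H\ge0$, and suppose that $U(s)\Ps_\N\subset\Ps$ for
$|s|\le\varepsilon$. Put $\tilde H=JHJ$ and $y(t)=\varepsilon/\cosh2\pi t$.
Then for every $\xi\in\Hil$
\[
 d(\xi)\ge\frac12\int_{\mathbb{R}}
 \ip{\left(2-e^{-2y(t)H}-e^{-2y(t)\tilde H}\right)\xi(t)}{\xi(t)}
 \frac{dt}{\cosh2\pi t}.
\]
\end{proposition}
\begin{proof}
Both sides are continuous in $\xi$, so we may assume that $\xi$ has compact
spectral support for $\log\Delta$. For $z\in\mathbb{C}$ and $w=z+\frac i2$ put
\begin{align*}
 g_+(z,s)&=\ip{e^{isH}\Gamma\Delta^{-iz}\xi}{\Delta^{-i\bar z}\xi}
   &&(\im s\ge0),\\
 g_-(z,s)&=\ip{e^{-is\tilde H}\Gamma^*\Delta^{-iw}\xi}{\Delta^{-i\bar w}\xi}
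   &&(\im s\le0).
\end{align*}
If $s\in[-\varepsilon,\varepsilon]$, the unitary $U(s)\Gamma$ maps $\Ps$ into
itself, and $JU(s)\Gamma J=e^{-is\tilde H}\Gamma^*$. By Lemma \ref{analytic},
$g_+(z,s)=g_-(z,s)$ for real $w$, and therefore for all $z$.

Let $s(z)=\varepsilon\tanh\pi(z+\frac i4)$. On $\strip$ the imaginary part of
$s(z)$ has the sign of $\im z+\frac14$. On the middle line $\im z=-\frac14$
we have $s(z)\in(-\varepsilon,\varepsilon)$. On the boundary
\[
 s(t)=\varepsilon\tanh2\pi t+iy(t), \qquad
 s\left(t-\tfrac i2\right)=\overline{s(t)}.
\]
Define $\phi(z)=g_+(z,s(z))$ on the upper half of $\strip$ and
$\phi(z)=g_-(z,s(z))$ on the lower half. The two definitions agree on the
middle line, so $\phi$ is holomorphic on $\strip$ by Morera's theorem.
Since $s(-\frac i4)=0$, we have $\phi(-\frac i4)=\ip{\gamma\xi}{\xi}$. Moreover
\[
 |\phi(t)|\le\norm{\xi}\,\|e^{-y(t)H}\xi(t)\|
 \le\tfrac12\left(\norm{\xi}^2+\|e^{-y(t)H}\xi(t)\|^2\right),
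\]
and the same bound holds for $|\phi(t-\frac i2)|$ with $\tilde H$ in place of
$H$. Inserting these bounds in (\ref{poisson}) gives the assertion.
\end{proof}

\section{Vectors of finite energy}
From now on $I$ is an open interval, $\{\M_r\}_{r\in I}$ is a family of
von Neumann algebras, and $U(s)=e^{isH}$, with $H\ge0$, satisfies
(\ref{speed}) for $r,r'\in I$. In particular the cones $\Ps_r$ increase with
$r$. When $r$ is fixed we write $\M=\M_r$, and we denote by
$\Gamma_\varepsilon$, $\gamma_\varepsilon$ and $d_\varepsilon$ the objects of
the previous section for $\N=\M_{r-\varepsilon}$.

\begin{definition}
For $\xi\in\Hil$ put
$\mathcal{E}(\xi)=\limsup_{\varepsilon\downarrow0}d_\varepsilon(\xi)/\varepsilon$.
Let $\D_r$ be the set of vectors with $\mathcal{E}(\xi)<\infty$.
\end{definition}

Note that $\D_r$ depends only on the cones and not on $U$.

\begin{lemma}\label{domain}
The set $\D_r$ is a linear subspace, invariant under $\Delta^{it}$ and $J$.
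For $\xi\in\D_r$ and $u\in\mathbb{R}$ we have
\begin{equation}\label{growth}
 \int_{\mathbb{R}}\frac{H[\xi(t)]+H[J\xi(t)]}{\cosh^2 2\pi(t-u)}\,dt
 \le e^{2\pi|u|}\mathcal{E}(\xi).
\end{equation}
\end{lemma}
\begin{proof}
Each $d_\varepsilon$ is a positive quadratic form, so $\D_r$ is a subspace.
Lemma \ref{gamma}(2) gives $\mathcal{E}(J\xi)=\mathcal{E}(\xi)$ and
$\mathcal{E}(\xi(u))\le e^{2\pi|u|}\mathcal{E}(\xi)$.
Apply Proposition \ref{lower} to $\xi(u)$ and divide by $\varepsilon$.
As $y\downarrow0$, the quantity $\ip{(1-e^{-2yH})\eta}{\eta}/2y$ increases to
$H[\eta]$. So (\ref{growth}) follows by monotone convergence.
\end{proof}

To identify natural vectors in $\D_r$ we compare $d$ with the modular
Hamiltonian. For $\xi\in\Dom S$ put
\[
 K[\xi]=-\ip{\log\Delta\,\xi}{\xi}
 =\lim_{\theta\downarrow0}\frac1\theta\ip{(1-\Delta^\theta)\xi}{\xi}
 \in(-\infty,\infty].
\]
If $v$ is a unitary in $\M$, then $K[v\xi_0]$ is the relative entropy on $\M$
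of the state given by $v\xi_0$ with respect to the one given by $\xi_0$.

\begin{lemma}\label{entropy}
Let $\Ps_\N\subset\Ps$, $\xi\in\Dom S_\N$ and $K[\xi]<\infty$. Then
$K_\N[\xi]\le K[\xi]$ and
\[
 d(\xi)\le\frac4\pi\left(K[\xi]-K_\N[\xi]\right).
\]
\end{lemma}
\begin{proof}
Let $0<\theta\le\frac14$. By Lemma \ref{analytic},
$T(-i\theta)\Delta_\N^\theta\xi=\Delta^\theta\xi$. Hence
$\|\Delta^\theta\xi\|\le\|\Delta_\N^\theta\xi\|$, which gives
$K_\N[\xi]\le K[\xi]$. Since $K_\N[\xi]$ is finite, the identity
$(1-x)^2=2(1-x)-(1-x^2)$ shows that
$\|(1-\Delta_\N^\theta)\xi\|^2=o(\theta)$.

The function $h(z)=\re\ip{(1-T(z))\xi}{\xi}$ is nonnegative and harmonic, and
\begin{equation}\label{twoh}
 2h(z)=\norm{(1-T(z)^*)\xi}^2+\left(\norm{\xi}^2-\norm{T(z)^*\xi}^2\right).
\end{equation}
Both terms on the right are nonnegative. Therefore
\begin{align*}
 h(-i\theta)&=\ip{(\Delta_\N^\theta-\Delta^\theta)\xi}{\xi}
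  +\re\ip{(1-\Delta_\N^\theta)\xi}{(1-T(-i\theta)^*)\xi}\\
 &\le\ip{(\Delta_\N^\theta-\Delta^\theta)\xi}{\xi}
  +\|(1-\Delta_\N^\theta)\xi\|^2+\tfrac12h(-i\theta),
\end{align*}
so that $h(-i\theta)\le2\theta(K[\xi]-K_\N[\xi])+o(\theta)$.
Harnack's inequality for the strip gives
$h(-\frac i4)\le\cot(\pi\theta)\,h(-i\theta)$. Finally
$d(\xi)\le2h(-\frac i4)$ by (\ref{twoh}) and Lemma \ref{gamma}(4).
Let $\theta\downarrow0$.
\end{proof}

\begin{theorem}\label{dense}
\begin{enumerate}
\item The space $\D_r$ is dense in $\Hil$ for almost every $r\in I$.
\item Let $a<b$ be in $I$, and let $\xi\in\Dom S_a$ satisfy $K_b[\xi]<\infty$.
      Then $\xi\in\D_r$ for almost every $r\in(a,b)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Fix $b\in I$ and a countable set $F\subset\Dom\Delta_b^{-\frac12}$ which
is dense in $\Hil$. It suffices to treat $r<b$. For such $r$ we have
$F\subset\Dom\Delta_r^{-\frac12}$. Given $\zeta\in F$, put
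$m(r)=\langle\Delta_r^{-\frac12}\zeta,\zeta\rangle$. By Lemma \ref{gamma},
\[
 m(r)-m(r-\varepsilon)=d_\varepsilon(\Delta_r^{-\frac14}\zeta)\ge0 .
\]
A monotone function has a finite derivative almost everywhere. So for almost
every $r<b$ we have $\Delta_r^{-\frac14}F\subset\D_r$.

Fix such an $r$ and let $\eta\perp\D_r$. Let $e$ be the spectral projection of
$\log\Delta_r$ for a bounded interval. Since $\D_r$ is invariant under the
modular group, $e\eta\perp\D_r$. Thus $\Delta_r^{-\frac14}e\eta\perp F$, and
$e\eta=0$. As $e$ was arbitrary, $\eta=0$.

(2) By Lemma \ref{entropy} the function $r\mapsto K_r[\xi]$ is finite and
increasing on $[a,b]$, and $\xi\in\D_r$ wherever it has a finite derivative.
\end{proof}

\section{Recovery of the commutation relation}
In this section $r\in I$ is fixed. We first show that, in a weak sense, the
energies of $\xi(t)$ and $J\xi(t)$ are, up to sign, the two boundary values
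of one analytic function.

\begin{lemma}\label{cauchy}
Let $\xi\in\D_r$, $\kappa>0$ and $w\in\mathbb{C}$, and put
$\psi(z)=e^{-\kappa(z-w)^2}$. Then
\[
 \int_{\mathbb{R}}\psi(t)H[\xi(t)]\,dt
 =-\int_{\mathbb{R}}\psi\left(t-\tfrac i2\right)H[J\xi(t)]\,dt .
\]
\end{lemma}
\begin{proof}
The unitaries $\Gamma_\varepsilon$ and
$V_\varepsilon=U(\varepsilon)\Gamma_\varepsilon$ both map $\Ps$ into itself.
By Lemma \ref{analytic} the function
\[
 f_\varepsilon(z)=\frac1{i\varepsilon}
 \ip{\left(V_\varepsilon(z)-\Gamma_\varepsilon(z)\right)\xi}{\xi}
\]
is holomorphic on $\strip$. Cauchy's theorem gives
\begin{equation}\label{shift}
 \int\psi(t)f_\varepsilon(t)\,dt
 =\int\psi\left(t-\tfrac i2\right)f_\varepsilon\left(t-\tfrac i2\right)dt .
\end{equation}
Let $\mu$ be the measure $dt/\cosh^22\pi t$. We claim that, as
$\varepsilon\downarrow0$,
\[
 f_\varepsilon(t)\to H[\xi(t)], \qquad
 f_\varepsilon\left(t-\tfrac i2\right)\to-H[J\xi(t)]
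 \qquad\mbox{in } L^1(\mu).
\]
The lemma then follows from (\ref{shift}), because $\psi$ has Gaussian decay
on both lines.

Write
\[
 f_\varepsilon(t)=\frac1{i\varepsilon}\ip{(U(\varepsilon)-1)\xi(t)}{\xi(t)}
 +\frac1{i\varepsilon}
  \ip{(\Gamma_\varepsilon-1)\xi(t)}{(U(-\varepsilon)-1)\xi(t)} .
\]
By (\ref{growth}), $H[\xi(t)]$ is in $L^1(\mu)$. Since $H\ge0$ and
$|e^{ix}-1|\le|x|$, the first term is bounded in modulus by $H[\xi(t)]$, and
it tends to $H[\xi(t)]$ whenever this is finite. So it converges in
$L^1(\mu)$.

The square of the $L^1(\mu)$-norm of the second term is at most
\[
 \int\frac{\norm{(\Gamma_\varepsilon-1)\xi(t)}^2}{\varepsilon}\,d\mu(t)\cdot
 \int\frac{\norm{(U(-\varepsilon)-1)\xi(t)}^2}{\varepsilon}\,d\mu(t).
\]
By Lemma \ref{gamma}(1) the first factor is at most
$d_\varepsilon(\xi)/\varepsilon$, which stays bounded. Since
$|e^{ix}-1|^2\le\min(2|x|,x^2)$, the integrand of the second factor is at most
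$2H[\xi(t)]$ and tends to $0$ whenever $H[\xi(t)]$ is finite.
So the second factor tends to $0$. This proves the first half of the claim.

On the lower line we have, with $\tilde H=JHJ$,
\[
 f_\varepsilon\left(t-\tfrac i2\right)=\frac1{i\varepsilon}
 \ip{(e^{-i\varepsilon\tilde H}-1)\Gamma_\varepsilon^*\xi(t)}{\xi(t)} .
\]
The same argument applies, since $\tilde H[\eta]=H[J\eta]$ and
$\norm{(\Gamma_\varepsilon^*-1)\eta}=\norm{(\Gamma_\varepsilon-1)\eta}$.
\end{proof}

Let $\mathcal{T}$ be the real linear span of the functions $e^{2\pi z}$, $1$
and $e^{-2\pi z}$.

\begin{lemma}\label{poly}
For $\xi\in\D_r$ there is $p_\xi\in\mathcal{T}$ such that
\[
 H[\xi(t)]=p_\xi(t), \qquad H[J\xi(t)]=-p_\xi\left(t-\tfrac i2\right)
\]
for almost every $t$.
\end{lemma}
\begin{proof}
By (\ref{growth}) the functions
\[
 a_\kappa(w)=\sqrt{\frac\kappa\pi}\int e^{-\kappa(t-w)^2}H[\xi(t)]\,dt,\qquad
 b_\kappa(w)=\sqrt{\frac\kappa\pi}\int e^{-\kappa(t-w)^2}H[J\xi(t)]\,dt
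\]
are entire, and $|a_\kappa(w)|\le C_\kappa e^{2\pi|\re w|}$ for
$|\im w|\le\frac12$. Lemma \ref{cauchy} says that
$a_\kappa(w-\frac i2)=-b_\kappa(w)$. Both functions are real on the real axis,
so also $a_\kappa(w+\frac i2)=-b_\kappa(w)$.

Thus $a_\kappa$ has period $i$, and it is a holomorphic function of
$\lambda=e^{2\pi w}$ on $\mathbb{C}\setminus\{0\}$. It is bounded by
$C_\kappa\max(|\lambda|,|\lambda|^{-1})$, so its Laurent series has only the
terms of degree $-1$, $0$ and $1$. Hence $a_\kappa\in\mathcal{T}$.

As $\kappa\to\infty$, the functions $a_\kappa(t)$ and $b_\kappa(t)$ tend to
$H[\xi(t)]$ and $H[J\xi(t)]$ locally in $L^1$. Since $\mathcal{T}$ is
finite-dimensional, $a_\kappa$ converges in $\mathcal{T}$, and the limit is
the required function.
\end{proof}

\begin{lemma}\label{continuous}
We have $\D_r\subset\Dom H^\frac12$, and $t\mapsto H^\frac12\xi(t)$ is
continuous for every $\xi\in\D_r$.
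\end{lemma}
\begin{proof}
The form $H[\,\cdot\,]$ is lower semicontinuous on $\Hil$. So Lemma \ref{poly}
gives $H[\eta]\le p_\eta(0)$ for $\eta\in\D_r$. The function $p_\eta$ is
nonnegative on $\mathbb{R}$, and all norms on $\mathcal{T}$ are equivalent.
Hence there is an absolute constant $C$ with
\[
 H[\eta]\le C\int_0^1p_\eta(t)\,dt=C\int_0^1\|H^\frac12\eta(t)\|^2\,dt .
\]
Take $\eta=\xi(u)-\xi$. The map $t\mapsto H^\frac12\xi(t)$ is measurable and
locally square integrable, and translation is continuous in $L^2$.
So $H[\xi(u)-\xi]\to0$ as $u\to0$. Continuity at other points follows from the
invariance of $\D_r$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\{\M_r\}_{r\in I}$ be von Neumann algebras on a separable Hilbert space
with a common cyclic separating vector $\xi_0$. Let $U(s)=e^{isH}$, with
$H\ge0$, satisfy $U(s)\Ps_r\subset\Ps_{r'}$ whenever $r+|s|\le r'$.

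For almost every $r$, the space $\D_r$ is dense in $\Hil$. For every $r$, it
is contained in $\Dom H^\frac12$ and is invariant under $\Delta_r^{it}$ and
$J_r$, and there are real-valued quadratic forms $A_+$, $A_-$ and $Z$ on
$\D_r$ such that
\begin{align*}
 H[\Delta_r^{-it}\xi]&=e^{2\pi t}A_+[\xi]+Z[\xi]+e^{-2\pi t}A_-[\xi],\\
 H[J_r\Delta_r^{-it}\xi]&=e^{2\pi t}A_+[\xi]-Z[\xi]+e^{-2\pi t}A_-[\xi]
\end{align*}
for all $\xi\in\D_r$ and all $t\in\mathbb{R}$. Moreover the following hold.
\begin{enumerate}
\item $A_\pm[\xi]\ge0$ and $Z[\xi]^2\le4A_+[\xi]A_-[\xi]$.
\item $A_\pm[\Delta_r^{-it}\xi]=e^{\pm2\pi t}A_\pm[\xi]$ and
      $Z[\Delta_r^{-it}\xi]=Z[\xi]$.
\item $A_+[\xi]+A_-[\xi]=\frac12(H[\xi]+H[J_r\xi])$. So, unless $H\xi=0$, the
      energy grows exactly like $e^{2\pi|t|}$ in at least one direction of
      the modular orbit.
\item As forms on $\D_r$,
 \[
  \Delta_r^{it}H\Delta_r^{-it}+\Delta_r^{-it}H\Delta_r^{it}
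  =2\cosh^2(\pi t)\,H+2\sinh^2(\pi t)\,J_rHJ_r .
 \]
\end{enumerate}
\end{theorem}
\begin{proof}
The statements about $\D_r$ are Theorem \ref{dense} and Lemmas \ref{domain}
and \ref{continuous}. By Lemma \ref{continuous}, applied to $\xi$ and $J\xi$,
the equalities of Lemma \ref{poly} hold for every $t$. Let $A_+[\xi]$,
$Z[\xi]$ and $A_-[\xi]$ be the coefficients of $p_\xi$. They are fixed linear
combinations of $H[\xi(t)]$ for $t=-1,0,1$, so they are quadratic forms.
The two formulas follow because $e^{\pm2\pi(t-i/2)}=-e^{\pm2\pi t}$.

Statement (1) expresses that both right-hand sides are nonnegative for all
$t$. Statement (2) follows from $p_{\xi(u)}(t)=p_\xi(t+u)$. Adding and
subtracting the two formulas at $t=0$ gives (3) and
$Z[\xi]=\frac12(H[\xi]-H[J\xi])$, and then (4) is immediate.
\end{proof}

We turn to quantum field theory. Let $O\mapsto\mathcal{A}(O)$ be an isotonous
net of von Neumann algebras on Minkowski space of any dimension, acting on
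$\Hil$. Assume that it is covariant under a representation $e^{ia\cdot P}$ of
the translations which fixes $\xi_0$ and has spectrum in the closed forward
light cone. For a nonempty set $X$ put
\[
 O_r=\{x+y : x\in X,\ |y_0|+|\vec y|<r\}.
\]
If $X$ is a point, $O_r$ is the double cone of radius $r$ centered there.
Assume that $\xi_0$ is cyclic and separating for $\M_r=\mathcal{A}(O_r)$,
$r\in I$. For bounded $X$ in a local net with the Reeh--Schlieder property
this holds with $I=(0,\infty)$.

\begin{corollary}\label{nets}
For almost every $r\in I$ there is a dense subspace $\D_r$ of vectors of
finite energy, invariant under the modular group and the modular conjugation
of $\mathcal{A}(O_r)$, on which
\[
 \Delta_r^{it}P_\nu\Delta_r^{-it}
 =e^{2\pi t}A_{+,\nu}+Z_\nu+e^{-2\pi t}A_{-,\nu}, \qquad
 J_rP_\nu J_r=A_{+,\nu}-Z_\nu+A_{-,\nu}
\]
as quadratic forms, for every component $P_\nu$ of the energy-momentum.
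If $a<b$ are in $I$ and $v\in\mathcal{A}(O_a)$ is a unitary with finite
relative entropy $K_b[v\xi_0]$, then $v\xi_0\in\D_r$ for almost every
$r\in(a,b)$.
\end{corollary}
\begin{proof}
Let $n$ be a vector in the forward light cone with $n_0+|\vec n|\le1$.
Then $O_r+sn\subset O_{r+|s|}$ and $n\cdot P\ge0$, so Theorem \ref{main}
applies to $H=n\cdot P$. The space $\D_r$ does not depend on $n$.
The form of $n\cdot P$ on $\Dom P_0^\frac12$ is linear in $n$, and these
vectors $n$ span Minkowski space. The last statement is
Theorem \ref{dense}(2).
\end{proof}

In a local net, Longo's Bekenstein-type bound \cite{longo25} shows that the
condition on $v$ holds for double cones as soon as $v\xi_0$ has finite energy.
If the net is also covariant under dilations fixing $\xi_0$, all double cones
are equivalent and no radius is exceptional.

In a conformal theory, $r^2J_rP_0J_r$ is the generator of the special
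conformal transformations in the time direction, and
$Z_0=-(2\pi r)^{-1}\log\Delta_r$ \cite{hl,bgl}. We do not assert the latter
equality in general. What holds in every theory is that
$Z_0=\frac12(P_0-J_rP_0J_r)$ is invariant under the modular group, and that
the forms $P_0$, $J_rP_0J_r$ and $A_{+,0}-A_{-,0}$ transform among
themselves exactly as in the conformal case.

\section{Recovery of half-sided modular inclusions in the case when
a higher moment is controlled}
The forms $A_\pm$ scale like generators of half-sided translations.
It is therefore natural to look for a half-sided modular inclusion in $\M_r$,
that is, a proper subalgebra $\N$ for which $\xi_0$ is cyclic and
$\Delta^{it}\N\Delta^{-it}\subset\N$ for all $t\ge0$ or for all $t\le0$.

We use two results of Tanimoto. First, the vectors $\zeta\in\Ps$ with
$\xi_0-\zeta\in\Ps$ are the vectors $x\xi_0$ with $x\in\M$, $0\le x\le1$
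\cite[Lemma 4.1]{tanimoto}. Second, if $\xi_0$ is cyclic for $\N$ and
$\overline{\N_+\xi_0}\subset\Ps$, then $\N$ has a central projection $e$ such
that $\N e\subset\M$ and $e^\perp\xi_0$ is tracial for $\N e^\perp$
\cite[Theorem 2.10]{tanimoto}. So $\N\subset\M$ if $\N$ is properly infinite.

Fix $r$ such that $\D_r$ is dense, and put $\varepsilon_n=e^{-2\pi n}$.
Passing to a subsequence, we may assume that the positive contractions
$\Delta^{in}\gamma_{\varepsilon_n}\Delta^{-in}$ converge weakly to an operator
$c$. Put
\[
 q(\eta)=\ip{(1-c)\eta}{\eta}=\lim_n d_{\varepsilon_n}(\eta(n)).
\]

\begin{lemma}\label{semigroup}
There is a self-adjoint operator $G\ge1-c$ such that $G\xi_0=0$,
$\Delta^{it}G\Delta^{-it}=e^{2\pi t}G$, and $e^{-isG}\Ps\subset\Ps$ for
$s\ge0$.
\end{lemma}
\begin{proof}
By Lemma \ref{gamma}(2), $q(\eta(t))\le e^{2\pi|t|}q(\eta)$ for all $\eta$.
Hence the bounded operators
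\[
 G_u=e^{2\pi u}\Delta^{-iu}(1-c)\Delta^{iu}
\]
increase with $u$. For $\eta\in\D_r$ the same lemma gives
\[
 \ip{G_u\eta}{\eta}=e^{2\pi u}\lim_n d_{\varepsilon_n}(\eta(n-u))
 \le\limsup_n e^{2\pi n}d_{\varepsilon_n}(\eta)\le\mathcal{E}(\eta).
\]
So the supremum of these forms is densely defined. By the monotone convergence
theorem for forms \cite{simon}, it is the form of a positive self-adjoint
operator $G$, and $e^{-sG_u}\to e^{-sG}$ strongly for $s\ge0$ as
$u\to\infty$. We have $G\ge G_0=1-c$. Since $\Gamma_\varepsilon\xi_0=\xi_0$,
we have $G\xi_0=0$. The relation
$\Delta^{it}G_u\Delta^{-it}=e^{2\pi t}G_{u-t}$ gives the scaling of $G$.

Let $\mathcal{C}=\{\Delta^\frac14x\xi_0 : x\in\M,\ 0\le x\le1\}$. This set is
convex, weakly compact and invariant under $\Delta^{it}$. The unitary
$\Gamma_\varepsilon$ fixes $\xi_0$ and maps $\Ps$ into itself, and
$\gamma_\varepsilon\Delta^\frac14x\xi_0=\Delta^\frac14\Gamma_\varepsilon x\xi_0$
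by Lemma \ref{analytic}. So $\gamma_\varepsilon$ maps $\mathcal{C}$ into
itself, and hence so does $c$. The operator $e^{-sG_u}$ is an infinite convex
combination of powers of $\Delta^{-iu}c\Delta^{iu}$. It follows that
$e^{-sG}\mathcal{C}\subset\mathcal{C}$ for $s\ge0$.

Let $\alpha,\beta$ have compact spectral support for $\log\Delta$. The equality
\[
 \ip{e^{-sG}\Delta^{-iz}\alpha}{\Delta^{-i\bar z}\beta}
 =\ip{\exp(-se^{2\pi z}G)\alpha}{\beta}
\]
holds for real $z$, and so for $0\le\im z\le\frac14$. At $z=\frac i4$ it reads
\[
 \langle e^{-sG}\Delta^\frac14\alpha,\Delta^{-\frac14}\beta\rangle
 =\ip{e^{-isG}\alpha}{\beta},
\]
and this extends to all $\alpha\in\Dom\Delta^\frac14$. Take $\alpha=x\xi_0$
with $0\le x\le1$, and write
$e^{-sG}\Delta^\frac14x\xi_0=\Delta^\frac14x'\xi_0$ with $0\le x'\le1$.
Then $e^{-isG}x\xi_0=x'\xi_0$. Therefore $e^{-isG}\Ps\subset\Ps$.
\end{proof}

\begin{theorem}\label{half}
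Under the assumptions of Theorem \ref{main}, suppose that $\D_r$ is dense and
that $\M_r$ is properly infinite. Suppose that there are $p>1$, $C>0$ and one
vector $\xi\in\D_r$ with $H[\xi]>0$ such that
\[
 H^p[\Delta_r^{-it}\xi]\le Ce^{2\pi p|t|} \qquad (t\in\mathbb{R}).
\]
Then $\M_r$ contains a half-sided modular inclusion with respect to $\xi_0$.
\end{theorem}
\begin{proof}
By Theorem \ref{main}(3), one of $A_\pm[\xi]$ is positive. Assume that
$A_+[\xi]>0$. The other case is the same with the sign of the modular
parameter reversed.

We first show that $q(\xi)>0$. For $0\le t\le1$ consider the operator
$X=2\varepsilon_nH/\cosh2\pi t$ and the vector $\eta=\xi(n+t)$. By
Theorem \ref{main}, $X[\eta]\ge A_+[\xi]$ for large $n$, uniformly in $t$.
By assumption, $X^p[\eta]$ is bounded uniformly in $n$ and $t$. So there is
$R$, independent of $n$ and $t$, such that the spectral interval $[0,R]$ of
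$X$ contributes at least $\frac12A_+[\xi]$ to $X[\eta]$. Hence
\[
 \ip{(1-e^{-X})\eta}{\eta}\ge\frac{1-e^{-R}}{2R}A_+[\xi].
\]
Proposition \ref{lower}, applied to $\xi(n)$, now bounds
$d_{\varepsilon_n}(\xi(n))$ away from $0$. Thus $q(\xi)>0$, and the operator
$G$ of Lemma \ref{semigroup} is not zero.

Put $\N_s=e^{-isG}\M e^{isG}$. This algebra is properly infinite, $\xi_0$ is
cyclic for it, and its cone is $e^{-isG}\Ps$. By Lemma \ref{semigroup} and
Tanimoto's theorem, $\N_s\subset\M$ for $s\ge0$. So $\N_s$ decreases with $s$,
and
\[
 \Delta^{it}\N_1\Delta^{-it}=\N_{e^{2\pi t}}\subset\N_1 \qquad (t\ge0).
\]
If $\N_1$ were equal to $\M$, then $e^{-iG}$ would commute with $\Delta^{it}$.
This would give $\exp(-ie^{2\pi t}G)=e^{-iG}$ for all $t$, and so $G=0$.
Hence the inclusion is proper.
\end{proof}

\end{document}
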